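\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cIC}{\mathcal{IC}}
\newcommand{\ru}{{}^{r}}
\newcommand{\bru}{{}^{\bar r}}
\newcommand{\fru}{{}^{\flat r}}
\newcommand{\half}{\tfrac12}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\scod}{scod}
\DeclareMathOperator{\step}{step}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[section]
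\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Purity and decomposition for staggered sheaves]{Purity and decomposition for staggered sheaves:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The purity and decomposition theorems of Achar and Treumann assert that simple staggered sheaves are pure, and that pure complexes are direct sums of shifts of simple staggered sheaves. We show that both assertions, in their baric and in their skew form, are false under the stated hypotheses: they fail for a torus acting on affine $3$-space. We then give a short proof of all the asserted conclusions under an additional numerical condition, which we call nonresonance. For the purity theorems, the condition is the weakest possible in terms of the invariants it involves.
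\end{abstract}

\maketitle

\section{Introduction}
\label{sect:intro}

On a variety over a finite field, Frobenius weights govern the structure of mixed perverse sheaves. Simple objects are pure, arbitrary ones have weight filtrations, and pure complexes split into shifted simple objects over the algebraic closure~\cite[\S\S5.3--5.4]{bbd}. Achar and Treumann~\cite{at:pd} formulated a parallel theory for the derived category of equivariant coherent sheaves on a scheme $X$ with finitely many orbits. The part of perverse sheaves is played by the \emph{staggered sheaves} of~\cite{a,at:bs}. These depend on a perversity $r$ and on an \emph{$s$-structure}, which attaches an integer, the \emph{step}, to each irreducible vector bundle on each orbit. There are two notions of purity, baric and skew. The main results of~\cite{at:pd} are a purity theorem for each (Theorems~6.5 and~10.2) and a decomposition theorem for both (Theorem~11.5).

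Our aim is a simpler proof of these results. They cannot be proved at their stated strength, because \emph{as stated, all three are false}. Take the example of~\cite[\S12]{at:pd}, namely $\Gm^3$ acting on $\bbA^3$. Add a trivially acting factor $\Gm$, and give its basic character $\chi$ step $2$ at the origin and step $0$ on the other orbits. Every hypothesis of~\cite{at:pd} still holds, but $\cO\otimes\chi$ is a simple staggered sheaf that is pure in neither sense, and two of its subsheaves violate the two parts of the decomposition theorem (Proposition~\ref{prop:counter}). The error is in~\cite[Lemma~4.6]{at:pd}; see Remark~\ref{rmk:error}. The theorems are restated in~\cite{a:intro} and applied in~\cite{a:qh}, and we know of no earlier correction or alternative proof.

We therefore add a hypothesis. Call $r$ \emph{nonresonant} if, for every orbit $C'$ in the boundary of an orbit $C$, no difference between a step on $C'$ and a step on $C$ lies strictly between
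\[
r(C')-r(C)-(\cod C'-\cod C)\qquad\text{and}\qquad r(C')-r(C).
\]
Under this condition we prove every conclusion of the three theorems, in the same generality as to $X$, the group, and the field (Theorems~\ref{thm:baric}, \ref{thm:skew} and~\ref{thm:decomp}). Baric purity needs only a weak form of it. The condition is a real restriction, but it excludes no scheme: once the steps are multiplied by a large even integer, nonresonant perversities exist, and baric purity holds exactly as stated in~\cite{at:pd} (Lemma~\ref{lem:exist}). Whenever the relevant form of the condition fails, a trivially acting $\Gm$ produces a counterexample to purity with the same numerical invariants (Proposition~\ref{prop:sharp}).

In~\cite[\S\S3--5]{at:pd}, the purity of simple objects is approached through two auxiliary $t$-structures and a second intermediate-extension functor. We use none of these. A simple object satisfies a strict support condition on the boundary of its orbit, and it has no cohomology below its generic degree. Combining these two inequalities proves purity. We also avoid derived pullbacks and the construction of the skew co-$t$-structure. Our inputs are the foundational results of~\cite{a,as,at:bs} recalled in Section~\ref{sect:prelim}.

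No result of~\cite{at:pd} is assumed, but several ideas come from it. The lower bound on cohomological degrees appears in the proof of its Lemma~5.1, and the use of injective hulls in its Section~8. The formal arguments in our Sections~\ref{sect:baric} and~\ref{sect:decomp} condense its Sections~10--11, which follow~\cite{bbd}; see~\cite{bon} for a general theory of weights and $t$-structures. Lemma~\ref{lem:local} is a form of the localization argument of~\cite{bez}.

The paper is arranged as follows. After the preliminaries, Section~\ref{sect:simple} proves that simple objects are pure, and Section~\ref{sect:baric} deduces the baric purity theorem. Section~\ref{sect:ext} establishes the $\Ext$-vanishing needed for the skew purity theorem in Section~\ref{sect:skew} and the decomposition theorems in Section~\ref{sect:decomp}. The counterexamples are in Section~\ref{sect:examples}, and can be read directly after Section~\ref{sect:simple}.

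\section{Preliminaries and Notation}
\label{sect:prelim}

Throughout, an affine algebraic group $G$ acts with finitely many orbits on a scheme $X$ of finite type over a field. Sheaves are equivariant, subschemes are invariant, orbits are reduced, and supports are set-theoretic. We write $\cD$ for the bounded derived category of quasicoherent sheaves with coherent cohomology, and $h^k$ for the cohomology sheaves.

For an orbit $C$, put $\partial C=\overline C\ssm C$ and $U_C=X\ssm\partial C$. Thus $C$ is closed in the open subscheme $U_C$, and we identify sheaves on $C$ with their direct images on $U_C$. When a pair of orbits $C'\subset\overline C$ is understood, we write $\Delta f=f(C')-f(C)$ for any function $f$ on orbits.

\subsection{Steps}

We fix a recessed $s$-structure on $X$ in the sense of~\cite{a,at:bs}. Coherent sheaves on an orbit are vector bundles and have finite length, and the $s$-structure assigns an integer $\step\cL$ to each irreducible one. The \emph{steps} of a bundle are those of its composition factors. On each orbit $C$, the following hold.
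\begin{enumerate}
\item[(a)] For each $w$, every bundle has a subbundle with steps $\le w$ such that the quotient has steps $>w$.
\item[(b)] If $\cL,\cL'$ are irreducible, all steps of $\cL\otimes\cL'$ equal $\step\cL+\step\cL'$.
\item[(c)] The steps of the conormal bundle of $C$ are negative.
\end{enumerate}
Conversely, any assignment of steps satisfying (a)--(c) on each orbit comes from a unique recessed $s$-structure on $X$~\cite[Theorem~1.1]{as}. No compatibility between different orbits is required. The $s$-structure is \emph{split} if, on each orbit, there are no nontrivial extensions between irreducible bundles of equal step. By (b), the steps that occur on $C$ form a subgroup $\Gamma_C\subset\Z$.

For a coherent sheaf $M$ on $X$, let $s_C(M)$ be the largest step of the ordinary pullback of $M$ to $C$, or $-\infty$ if that pullback is zero. For $\cF\in\cD$, put
\[
s_C^k(\cF)=s_C(h^k(\cF)).
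\]

\begin{lem}\label{lem:top}
If $C$ is closed and the coherent sheaf $M$ is supported on $C$, then $M$ has finite length, and $s_C(M)$ is the largest step of a composition factor. For any orbit $C$ and any coherent sheaves $M'\subset M$, we have
\[
s_C(M)=\max\{s_C(M'),s_C(M/M')\}.
\]
\end{lem}
\begin{proof}
Replacing $X$ by $U_C$, assume that $C$ is closed, with ideal $\cI$. The sheaf $\cI^aM/\cI^{a+1}M$ is a quotient of $(\cI/\cI^2)^{\otimes a}\otimes M/\cI M$, so its steps are at most $s_C(M)$, by (b) and (c). This proves the first assertion. By the Artin--Rees lemma, $M'/\cI M'$ is a subquotient of $M/\cI^aM$ for large $a$, so $s_C(M')\le s_C(M)$. The remaining inequalities follow from the right exactness of pullback.
\end{proof}

\subsection{Duality and perversities}

Fix a dualizing complex, and let $\D$ be the corresponding duality on $\cD$. It commutes with restriction to open subschemes. The integers $\cod C$ and $\alt C$ are characterized as follows: if $\cL$ is an irreducible bundle on $C$, then on $U_C$ we have
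\begin{equation}\label{eqn:dual}
\D\cL\cong\cL'[-\cod C],\qquad\text{with $\cL'$ irreducible of step $\alt C-\step\cL$.}
\end{equation}
In particular $\alt C\in\Gamma_C$. For $C'\subset\partial C$, the integer $\Delta\cod\ge1$ is the codimension of $C'$ in $\overline C$. Put $\scod C=\alt C+\cod C$.

A \emph{perversity} is any integer-valued function $r$ on the set of orbits, and its dual is $\bar r=\scod-r$. As in~\cite{at:pd}, $r$ is \emph{moderate} if for all $C'\subset\partial C$ we have $\Delta\cod\le\Delta r\le\Delta\alt$ and
\begin{equation}\label{eqn:moderate}
\Delta r-\Delta\cod\le\half\Delta\alt\le\Delta r.
\end{equation}
The dual of a moderate perversity is moderate.

\subsection{Staggered, baric, and skew degrees}

Given $r$, define full subcategories of $\cD$ by imposing the following inequalities for all $C$ and $k$:
\begin{align}
\cF&\in\ru\cD^{\le w} &&\text{if}& s_C^k(\cF)+k-r(C)&\le w,\label{eqn:stag}\\
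\cF&\in\cD_{\le w} &&\text{if}& 2s_C^k(\cF)-\alt C&\le w,\label{eqn:bar}\\
\cF&\in\ru\cD_{\sqsubseteq w} &&\text{if}& s_C^k(\cF)-k-r(C)+\cod C&\le w.\label{eqn:skew}
\end{align}
Next, put
\[
\ru\cD^{\ge w}=\D(\bru\cD^{\le-w}),\qquad
\cD_{\ge w}=\D(\cD_{\le-w}),\qquad
\ru\cD_{\sqsupseteq w}=\D(\bru\cD_{\sqsubseteq-w}).
\]
These are the categories of~\cite[\S\S2.4, 2.5, 9, 10]{at:pd}, written out. We usually drop $r$ from the notation for $\ru\cD_{\sqsubseteq w}$ and $\ru\cD_{\sqsupseteq w}$. By Lemma~\ref{lem:top}, all six categories are closed under extensions and direct summands. They are also compatible with restriction to open subschemes. Objects of $\cD_{\le w}\cap\cD_{\ge w}$ are \emph{pure of baric degree $w$}, and objects of $\cD_{\sqsubseteq w}\cap\cD_{\sqsupseteq w}$ are \emph{skew-pure of degree $w$}.

We use three facts from~\cite[\S\S6 and~8]{at:bs}; see in particular Theorems~6.4, 8.1 and~8.6 there.
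\begin{enumerate}
\item[(F1)] $\cD_{\ge w+1}$ is the right orthogonal of $\cD_{\le w}$.
\item[(F2)] For every $r$, the pair $(\ru\cD^{\le0},\ru\cD^{\ge0})$ is a bounded $t$-structure. Its heart $\ru\cM(X)$, the category of \emph{staggered sheaves}, has finite length.
\item[(F3)] Simple staggered sheaves correspond bijectively to pairs $(C,\cL)$, with $\cL$ an irreducible bundle on $C$. If $v=\step\cL$, the simple object $\cIC(\overline C,\cL[v-r(C)])$ is supported on $\overline C$ and restricts to $\cL[v-r(C)]$ on $U_C$.
\end{enumerate}
The staggered cohomology functors are denoted $\ru h^i$.

\section{Simple Staggered Sheaves}
\label{sect:simple}

Fix a perversity $r$ and an orbit $C$. We start with the usual support condition for intermediate extensions, \emph{cf.}~\cite[\S8]{at:bs}.

\begin{lem}\label{lem:strict}
For $\cF\in\ru\cD^{\le0}$, the following are equivalent:
\begin{enumerate}
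\item $s^k_{C'}(\cF)+k<r(C')$ for all $C'\subset\partial C$ and all $k$;
\item $\Hom(\cF,\cG)=0$ for every $\cG\in\ru\cM(X)$ supported on $\partial C$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\flat r$ equal $r-1$ on $\partial C$ and $r$ elsewhere, so that (1) says $\cF\in\fru\cD^{\le0}$. The dual of $\flat r$ equals $\bar r+1$ on $\partial C$, so every $\cG$ as in (2) lies in $\fru\cD^{\ge1}$. Hence (1) implies (2).

Conversely, take a triangle $\cF'\to\cF\to\cG\to$ with $\cF'\in\fru\cD^{\le0}$ and $\cG\in\fru\cD^{\ge1}$. We have $\ru\cD^{\le-1}\subset\fru\cD^{\le0}\subset\ru\cD^{\le0}$. The first inclusion gives $\cG\in\ru\cD^{\ge0}$. The second gives $\cG\in\ru\cD^{\le0}$, since $\cG$ is the cone of $\cF'\to\cF$. The two $t$-structures agree on $U_C$, so $\cG$ is supported on $\partial C$. If (2) holds, then $\cF\to\cG$ is zero, and $\cF$ is a summand of $\cF'$.
\end{proof}

Now let $\cL$ be an irreducible bundle of step $v$ on $C$, and put
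\[
k_0=r(C)-v,\qquad \cS=\cIC(\overline C,\cL[-k_0]).
\]

\begin{lem}\label{lem:bound}
We have $h^k(\cS)=0$ for $k<k_0$. For all $C'\subset\partial C$ and all $k$, we have $s^k_{C'}(\cS)-v<\Delta r$.
\end{lem}
\begin{proof}
A nonzero map from $\cS$ to a staggered sheaf is injective, and remains so on $U_C$. Thus $\cS$ satisfies the conditions of Lemma~\ref{lem:strict}. The ordinary truncation $\tau^{<k_0}\cS$ is supported on $\partial C$, so by condition (1) it lies in $\ru\cD^{\le-1}$. Its canonical map to $\cS$ is therefore zero, which proves the first assertion. For $k\ge k_0$, condition (1) gives $s^k_{C'}(\cS)<r(C')-k_0=v+\Delta r$.
\end{proof}

Let us compare this bound with what purity requires. Put
\[
w=2v-\alt C,\qquad u=2v-2r(C)+\cod C.
\]
If $C'\subset\overline C$ and $s^k_{C'}(\cS)=v+m$ is finite, then the left-hand sides of~\eqref{eqn:bar} and~\eqref{eqn:skew} at $(C',k)$ are, respectively,
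\begin{equation}\label{eqn:excess}
w+(2m-\Delta\alt)\qquad\text{and}\qquad u+(m-\Delta r+\Delta\cod)-(k-k_0).
\end{equation}
For $C'=C$, only $k=k_0$ and $m=0$ occur, and these numbers are $w$ and $u$. By~\eqref{eqn:dual}, $\D\cS$ is the simple object of $\bru\cM(X)$ attached to a bundle of step $\alt C-v$ on $C$, and the corresponding numbers for it are $-w$ and $-u$. So $\cS$ can be pure only of baric degree $w$, and skew-pure only of degree $u$. The next definition singles out the values of $m$ that Lemma~\ref{lem:bound} permits but that can obstruct purity.

\begin{defn}\label{defn:res}
A \emph{resonance} of $r$ at a pair $C'\subset\partial C$ is an integer $m\in\Gamma_C+\Gamma_{C'}$ such that
\[
\Delta r-\Delta\cod<m<\Delta r.
\]
We call $r$ \emph{nonresonant} if it has no resonance at any pair, and \emph{weakly nonresonant} if at each pair it has no resonance other than $\half\Delta\alt$.
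\end{defn}

The map $m\mapsto\Delta\alt-m$ exchanges the resonances of $r$ and $\bar r$, so both conditions are preserved by duality.

\begin{prop}\label{prop:simple}
If $r$ is moderate and weakly nonresonant, then $\cS$ is pure of baric degree $2v-\alt C$. If $r$ is nonresonant, then $\cS$ is skew-pure of degree $2v-2r(C)+\cod C$.
\end{prop}
\begin{proof}
Suppose $C'\subset\partial C$ and $s^k_{C'}(\cS)=v+m$ is finite. Then $m\in\Gamma_C+\Gamma_{C'}$, and Lemma~\ref{lem:bound} gives $k\ge k_0$ and $m<\Delta r$. So either $m$ is a resonance, or $m\le\Delta r-\Delta\cod$. Under the first hypothesis, \eqref{eqn:moderate} gives $2m\le\Delta\alt$ in both cases, so $\cS\in\cD_{\le w}$ by~\eqref{eqn:excess}. Under the second, only the latter case occurs, so $\cS\in\cD_{\sqsubseteq u}$. The opposite bounds follow by applying this to $\D\cS$ and $\bar r$.
\end{proof}

We close the section with some cases in which these hypotheses hold. Let $d\ge1$ be an upper bound for $\Delta\cod$ over all pairs $C'\subset\partial C$. Note that multiplying all steps by a positive integer preserves (a)--(c), and preserves splitness.

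\begin{lem}\label{lem:exist}
\begin{enumerate}
\item If $d=1$, every perversity is nonresonant. If $d=2$, the perversity $\half\scod$, when it is integral, is weakly nonresonant.
\item Suppose all steps are divisible by an even integer $N\ge2d$. Then every moderate perversity is weakly nonresonant. Moreover, $\half\alt$ is nonresonant, and it is moderate if any moderate perversity exists.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is immediate from the definition. In (2), suppose $r$ satisfies~\eqref{eqn:moderate}. A resonance $m$ then has $|2m-\Delta\alt|<2d\le N$. Since $N$ divides $2m-\Delta\alt$, we get $m=\half\Delta\alt$. For $r=\half\alt$, this value is excluded by $m<\Delta r$. Finally, if a moderate perversity exists, then $\Delta\alt>0$, so $\half\Delta\alt\ge\half N\ge\Delta\cod$.
\end{proof}

\begin{rmk}
With no hypothesis on $r$, Lemma~\ref{lem:bound} and~\eqref{eqn:excess} still give $\cS\in\cD_{\sqsubseteq u+d-1}\cap\cD_{\sqsupseteq u-d+1}$. The upper bound is attained in Proposition~\ref{prop:counter}.
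\end{rmk}

\section{The Baric Purity Theorem}
\label{sect:baric}

The passage from simple objects to arbitrary ones is formal, and we treat the baric and skew cases together. Let $(\cA_w,\cB_w,\epsilon)$ denote either $(\cD_{\le w},\cD_{\ge w},0)$ or $(\cD_{\sqsubseteq w},\cD_{\sqsupseteq w},1)$. In both cases, $\cA_w[1]=\cA_{w+\epsilon}$ and $\cB_w[1]=\cB_{w+\epsilon}$. Say that an object has \emph{degree $w$} if it lies in $\cA_w\cap\cB_w$.

The \emph{constituents} of $\cF\in\cD$ are the objects $\cS[-i]$, where $\cS$ runs over the composition factors of $\ru h^i(\cF)$, counted with multiplicity. If $\cF\ne0$, let $i$ be the largest integer with $\ru h^i(\cF)\ne0$, and let $\cS$ be a simple quotient of $\ru h^i(\cF)$. We obtain a triangle
\begin{equation}\label{eqn:peel}
\cF'\to\cF\to\cS[-i]\to\cF'[1]
\end{equation}
in which the second arrow is nonzero and $\cF'$ has the remaining constituents of $\cF$. In particular, $\cF$ is an iterated extension of its constituents.

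\begin{prop}\label{prop:formal}
Assume that $\Hom(\cA_w,\cB_{w+1})=0$ for all $w$, and that every simple staggered sheaf has a degree.
\begin{enumerate}
\item An object lies in $\cA_w$ (resp.~$\cB_w$) if and only if all its constituents have degree $\le w$ (resp.~$\ge w$).
\item Every staggered sheaf $\cF$ has a unique finite increasing filtration $(\cF_w)$ such that $\cF_w/\cF_{w-1}$ has degree $w$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) The condition is sufficient by closure under extensions. Conversely, let $0\ne\cF\in\cA_w$, and form~\eqref{eqn:peel}. As $\cS[-i]$ receives a nonzero map from $\cF$, it is not in $\cB_{w+1}$, so its degree is at most $w$. Then $\cS[-i-1]\in\cA_{w-\epsilon}\subset\cA_w$, and hence $\cF'\in\cA_w$. We conclude by induction on the number of constituents. The argument for $\cB_w$ is dual, and uses a simple subobject of the lowest cohomology object.

(2) If $\cS$ and $\cS'$ are simple and $\deg\cS<\deg\cS'$, then $\Ext^1(\cS,\cS')=\Hom(\cS,\cS'[1])=0$. By exchanging adjacent factors, we can therefore find a composition series of $\cF$ along which the degrees weakly increase. This gives the filtration. In any such filtration, $\cF_w\in\cA_w$ and $\cF/\cF_w\in\cB_{w+1}$. So $\cF_w$ is the largest subobject of $\cF$ in $\cA_w$, which proves uniqueness.
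\end{proof}

The following is the corrected form of~\cite[Theorem~6.5]{at:pd}.

\begin{thm}[Baric Purity]\label{thm:baric}
Let the $s$-structure be recessed, and let $r$ be moderate and weakly nonresonant.
\begin{enumerate}
\item If a staggered sheaf lies in $\cD_{\le w}$ (resp.~$\cD_{\ge w}$), so do all its subquotients.
\item Simple staggered sheaves are pure.
\item Each staggered sheaf has a unique finite increasing filtration whose $w$th graded piece is pure of baric degree $w$.
\item An object $\cF\in\cD$ lies in $\cD_{\le w}$ (resp.~$\cD_{\ge w}$) if and only if every $\ru h^i(\cF)$ does.
\end{enumerate}
For an arbitrary perversity, \textup{(2)} implies the other three statements.
\end{thm}
\begin{proof}
Part (2) is Proposition~\ref{prop:simple}. Given (2) and (F1), the other parts follow from Proposition~\ref{prop:formal} with $\epsilon=0$.
\end{proof}

\section{Higher Ext-Vanishing}
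\label{sect:ext}

In this section the $s$-structure is split, and we prove that $\cD_{\sqsubseteq w}$ and $\cD_{\sqsupseteq w+1}$ are orthogonal. Injective hulls are taken in the locally noetherian category of equivariant quasicoherent sheaves. The first lemma is standard.

\begin{lem}\label{lem:local}
Let $Z\subset X$ be closed, with open complement $j:U\hookrightarrow X$.
\begin{enumerate}
\item The injective hull of a sheaf supported on $Z$ is supported on $Z$.
\item Let $M$ be a coherent sheaf, and let $f:M\to\cG$ be a morphism in $\cD$ with $j^*f=0$. Then $f$ factors through a quotient sheaf of $M$ supported on $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\cI$ be the ideal of $Z$, let $E$ be supported on $Z$, and let $P$ be a coherent subsheaf of its hull. By Artin--Rees, $\cI^aP\cap E=0$ for large $a$. Since $E$ is essential, $\cI^aP=0$.

(2) Form the triangle $K\to\cG\to Rj_*j^*\cG\to$. By adjunction, $f$ lifts to $K$. The complex $K$ is bounded below and its cohomology is supported on $Z$. By (1), the terms of its minimal injective resolution $J^\bullet$ are supported on $Z$. The lift of $f$ is represented by a chain map $M\to J^\bullet$, and so factors through the image of $M$ in $J^0$.
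\end{proof}

For a quasicoherent sheaf supported on a closed orbit, the \emph{steps} are those of the composition factors of its coherent subsheaves.

\begin{lem}\label{lem:closed}
Let $C$ be a closed orbit, and let $E$ be a quasicoherent sheaf supported on $C$ with steps $\ge v$. For every coherent sheaf $M$, we have $\Ext^n(M,E)=0$ whenever $n>s_C(M)-v$.
\end{lem}
\begin{proof}
Let $\cI$ be the ideal of $C$. We first show that an extension $0\to\cL'\to H\to\cL\to0$ on $X$ splits if $\cL$ and $\cL'$ are irreducible bundles on $C$ with $\step\cL\le\step\cL'$. The multiplication map $\cI/\cI^2\otimes\cL\to\cL'$ vanishes by (b) and (c), so $H$ is a bundle on $C$. The sequence then splits by (a) if the steps differ, and by the splitness of the $s$-structure if they agree.

Next, let $\cL$ be irreducible, with injective hull $J$. We claim that the steps of $J/\cL$ exceed $\step\cL$. Let $\cL\subset P\subset J$ with $P$ coherent. Then $P$ has finite length, by Lemmas~\ref{lem:local} and~\ref{lem:top}. By the previous paragraph, it has a composition series along which the steps weakly increase. The series begins with $\cL$, the only simple subsheaf of $P$. By the same paragraph, the factors of step $\step\cL$ form a semisimple subsheaf, which must be $\cL$ itself. The claim follows.

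We now use induction on $n$. The case $n<0$ is trivial, and the case $n=0$ follows by applying Lemma~\ref{lem:top} to the image of a map $M\to E$. Let $n>0$. Since $\Ext^n(M,-)$ commutes with filtered unions, we may assume that $E$ is coherent, and then that it is an irreducible bundle $\cL$. Now $\Ext^n(M,\cL)$ is a quotient of $\Ext^{n-1}(M,J/\cL)$. This group vanishes by induction, because $J/\cL$ has steps $\ge v+1$.
\end{proof}

\begin{prop}\label{prop:orth}
For any perversity, if $\cF\in\cD_{\sqsubseteq w}$ and $\cG\in\cD_{\sqsupseteq w+1}$, then $\Hom(\cF,\cG)=0$.
\end{prop}
\begin{proof}
The hypotheses are conditions on the individual cohomology sheaves of $\cF$ and $\D\cG$. We may thus assume that $\cF=M[-k]$ and $\D\cG=M'[-l]$ for coherent sheaves $M$ and $M'$. Put $n=k+l$. Adding the inequalities~\eqref{eqn:skew} for $(\cF,r)$ and $(\D\cG,\bar r)$ gives
\begin{equation}\label{eqn:sum}
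s_C(M)+s_C(M')-\alt C+\cod C<n\qquad\text{for all $C$.}
\end{equation}
We show, by induction on $\supp M$, that~\eqref{eqn:sum} forces every $f:M\to(\D M')[n]$ to vanish.

Choose an orbit $C$ that is open in $\supp M$, and put $Z=\supp M\ssm C$ and $U=X\ssm Z$. By Lemma~\ref{lem:top}, $M|_U$ is an iterated extension of irreducible bundles $\cL$ on $C$ of step at most $s_C(M)$. For each of these, \eqref{eqn:dual} gives
\[
\Hom_U(\cL,(\D M')[n])\cong\Hom_U(M',(\D\cL)[n])\cong\Ext_U^{n-\cod C}(M',\cL'),
\]
where $\step\cL'\ge\alt C-s_C(M)$. This group vanishes by~\eqref{eqn:sum} and Lemma~\ref{lem:closed}. So $f|_U=0$, and by Lemma~\ref{lem:local}, $f$ factors through a quotient of $M$ supported on $Z$. That quotient again satisfies~\eqref{eqn:sum}, so $f=0$ by induction.
\end{proof}

\section{The Skew Purity Theorem}
\label{sect:skew}

We can now give the corrected form of~\cite[Theorem~10.2]{at:pd}. The perversity need not be moderate.

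\begin{thm}[Skew Purity]\label{thm:skew}
Let the $s$-structure be recessed and split, and let $r$ be nonresonant.
\begin{enumerate}
\item If a staggered sheaf lies in $\cD_{\sqsubseteq w}$ (resp.~$\cD_{\sqsupseteq w}$), so do all its subquotients.
\item Simple staggered sheaves are skew-pure.
\item Each staggered sheaf has a unique finite increasing filtration whose $w$th graded piece is skew-pure of degree $w$.
\item An object $\cF\in\cD$ lies in $\cD_{\sqsubseteq w}$ (resp.~$\cD_{\sqsupseteq w}$) if and only if, for every $i$, the object $\ru h^i(\cF)$ lies in $\cD_{\sqsubseteq w+i}$ (resp.~$\cD_{\sqsupseteq w+i}$).
\end{enumerate}
For an arbitrary perversity, \textup{(2)} implies the other three statements.
\end{thm}
\begin{proof}
Part (2) is Proposition~\ref{prop:simple}. Given (2) and Proposition~\ref{prop:orth}, the other parts follow from Proposition~\ref{prop:formal} with $\epsilon=1$.
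\end{proof}

\section{The Decomposition Theorems}
\label{sect:decomp}

To prove the corrected form of~\cite[Theorem~11.5]{at:pd}, we show that the triangle~\eqref{eqn:peel} splits.

\begin{thm}[Decomposition]\label{thm:decomp}
Let the $s$-structure be recessed and split. Assume that $r$ is nonresonant or, more generally, that all simple staggered sheaves are skew-pure.
\begin{enumerate}
\item If $\cF\in\cD$ is skew-pure of degree $w$, then
\[
\cF\cong\bigoplus_{i=1}^n\cIC\bigl(\overline C_i,\cL_i[(w-k_i-\cod C_i)/2]\bigr)[k_i],
\]
with $\cL_i$ irreducible of step $(w-k_i-\cod C_i)/2+r(C_i)$.
\item If $r=\half\scod$ and $\cF\in\cD$ is pure of baric degree $w$, then
\[
\cF\cong\bigoplus_{i=1}^n\cIC\bigl(\overline C_i,\cL_i[(w-\cod C_i)/2]\bigr)[k_i],
\]
with $\cod C_i\equiv w\pmod 2$ and $\cL_i$ irreducible of step $(w+\alt C_i)/2$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Proposition~\ref{prop:formal}(1), the objects $\cF'$ and $\cS[-i]$ in~\eqref{eqn:peel} are skew-pure of degree $w$. The map $\cS[-i]\to\cF'[1]$ therefore vanishes by Proposition~\ref{prop:orth}. By induction, $\cF$ is the direct sum of its constituents.

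(2) When $r=\bar r=\half\scod$, the left-hand side of~\eqref{eqn:bar} is the sum of those of~\eqref{eqn:stag} and~\eqref{eqn:skew}. So a skew-pure staggered sheaf is pure of the same degree, and Proposition~\ref{prop:formal} applies with $\epsilon=0$ as well. It shows that in~\eqref{eqn:peel}, $\cF'$ is pure of baric degree $w$, and that every constituent of $\cF$ has the form $\cS'[-i']$ with $\cS'$ of baric, and hence skew, degree $w$. Since $i'\le i$, we have $\cF'[1]\in\cD_{\sqsupseteq w-i+1}$, whereas $\cS[-i]\in\cD_{\sqsubseteq w-i}$. The triangle splits by Proposition~\ref{prop:orth}, and we conclude by induction as before.

In both parts, the shifts and steps are read off from the degrees $2v-2r(C)+\cod C$ and $2v-\alt C$ found in Section~\ref{sect:simple}.
\end{proof}

\section{Examples and Counterexamples}
\label{sect:examples}

\subsection{Failure of the original statements}

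Let $X=\bbA^3$, over any field, and let $G=\Gm^3\times\Gm$. The first factor scales the coordinates, and the second acts trivially. Write characters of $G$ as $(\lambda_1,\lambda_2,\lambda_3;j)$, so that the coordinate function $x_i$ has weight $-e_i$, and let $\chi=(0,0,0;1)$. For $T\subset\{1,2,3\}$, let $C_T$ be the orbit on which exactly the coordinates indexed by $T$ vanish. Its stabilizer is the torus $\Gm^T\times\Gm$, whose characters give the irreducible bundles on $C_T$. Define their steps to be
\[
\sum_{i\in T}\lambda_i\quad\text{if $C_T$ is not the origin},\qquad
\lambda_1+\lambda_2+\lambda_3+2j\quad\text{at the origin}.
\]
Representations of tori are semisimple, and all conormal steps are $-1$. So this is a recessed, split $s$-structure. Take $\cO=\cO_X$ as the dualizing complex. The Koszul resolution gives $\cod C_T=\alt C_T=|T|$. The perversity $r=\half\scod$ is thus $r(C_T)=|T|$, and it is moderate. All hypotheses of Theorems~6.5, 10.2 and~11.5 of~\cite{at:pd} are satisfied.

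\begin{prop}\label{prop:counter}
Let $\mathfrak m\subset\cO$ be the ideal of the origin.
\begin{enumerate}
\item $\cS=\cO\otimes\chi$ is a simple staggered sheaf that is neither pure nor skew-pure.
\item $\mathfrak m\cS$ is pure of baric degree $0$, and $\mathfrak m^2\cS$ is skew-pure of degree $0$. Neither is a direct sum of shifts of simple staggered sheaves.
\end{enumerate}
\end{prop}
\begin{proof}
Writing $s=s^k_{C_T}$, the left-hand sides of~\eqref{eqn:stag}, \eqref{eqn:bar} and~\eqref{eqn:skew} are here
\[
s+k-|T|,\qquad 2s-|T|,\qquad s-k.
\]

(1) Both $\cS$ and $\D\cS=\cO\otimes\chi^{-1}$ are concentrated in degree $0$. They have $s=0$ away from the origin. At the origin they have $s=2$ and $s=-2$, respectively. So for both, $s+k-|T|$ is zero on the open orbit and negative on every other orbit. Thus $\cS$ is a staggered sheaf, and by Lemma~\ref{lem:strict} it has no nonzero quotient or subobject supported off the open orbit. Its restriction to that orbit is simple, so $\cS$ is simple. The open orbit forces its baric or skew degree, if it has one, to be $0$. But at the origin, $2s-|T|=1$ and $s-k=2$. So $\cS$ lies in neither $\cD_{\le0}$ nor $\cD_{\sqsubseteq0}$.

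(2) Let $a\in\{1,2\}$. Away from the origin, $\mathfrak m^a\cS$ and its dual agree with $\cS$ and $\D\cS$, and they satisfy~\eqref{eqn:bar} and~\eqref{eqn:skew} with $w=0$. At the origin, $\mathfrak m^a\cS$ has $(k,s)=(0,2-a)$. The sheaf $\cS/\mathfrak m^a\cS$ has steps $3-a,\dots,2$. By~\eqref{eqn:dual}, its dual is concentrated in degree $3$ and has steps $1,\dots,a$. The triangle
\[
\D(\cS/\mathfrak m^a\cS)\to\D\cS\to\D(\mathfrak m^a\cS)\to
\]
then shows that at the origin, $\D(\mathfrak m^a\cS)$ has exactly the pairs $(k,s)=(0,-2)$ and $(2,a)$. For $a=1$, the three pairs $(0,1)$, $(0,-2)$, $(2,1)$ satisfy $2s-3\le0$. For $a=2$, the three pairs $(0,0)$, $(0,-2)$, $(2,2)$ satisfy $s-k\le0$. This proves the purity assertions.

Suppose $\mathfrak m^a\cS$ were a direct sum of shifts of simple objects. Restricting to the open orbit and using (F3), we find that $\cS$ is one of the summands. Then $\cS$ is pure or skew-pure, contrary to (1).
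\end{proof}

\begin{rmk}
The trivially acting factor is only a convenience. Let $\Gm^4$ act on $\bbA^4$ in the standard way, with steps $\sum_{i\in T}\lambda_i$ away from the origin and $\lambda_1+\lambda_2+\lambda_3+5\lambda_4$ at the origin. This is one of the toric $s$-structures classified in~\cite{t}. Take the dualizing complex $\cO$ and $r=\half\scod$. Then $(\cod,\alt,r)$ equals $(4,8,6)$ at the origin and $(|T|,|T|,|T|)$ elsewhere, so $r$ is moderate. Let $H=\{x_4=0\}$. The sheaf $\cO_H\otimes e_4$ has step $5$ at the origin and step $1$ on the other orbits in $H$, and its dual is $\cO_H[-1]$. It is a simple staggered sheaf by the argument above. The open orbit of $H$ forces either of its degrees to be $1$, but the left-hand sides of~\eqref{eqn:bar} and~\eqref{eqn:skew} at the origin are $2$ and $3$.
\end{rmk}

\begin{rmk}\label{rmk:error}
In the notation of~\cite{at:pd}, the proof of Lemma~4.6 there identifies, over an open orbit, the category ${}^p_q\cD^+_G(U)^{\ge0}_{\ge w}$ with ${}_q\cD^+_G(U)^{\ge p(C)}_{\ge w}$. These differ. The first is defined by duality, and contains every object of baric degree $>w$, in whatever cohomological degree. The second contains only complexes in cohomological degrees $\ge p(C)$. The lemma itself also fails, since it would place all shifts of a nonzero bounded object of baric degree $>w$ in $\ru\cD^{\ge0}$. The main theorems of~\cite{at:pd} depend on it through Propositions~4.7 and~5.3 and Corollary~5.4.
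\end{rmk}

\subsection{Sharpness of nonresonance}

Return to general $X$ and $G$, and choose an element $t_C\in\Gamma_C$ for each orbit. Let $G\times\Gm$ act through $G$, let $\chi$ be the basic character of $\Gm$, and on $C$ put
\[
\step(\cL\otimes\chi^j)=\step\cL+jt_C.
\]
We call the result a \emph{twist} of the given $s$-structure. It is recessed, it is split if the original one is, and it has the same $\cod C$, $\alt C$ and $\Gamma_C$. By the next result, no condition on these invariants and $r$ that is weaker than the relevant form of nonresonance can replace it in Theorem~\ref{thm:baric} or~\ref{thm:skew}.

\begin{prop}\label{prop:sharp}
If $r$ has a resonance, then some twist has a simple staggered sheaf that is not skew-pure. If $r$ is not weakly nonresonant, then some twist has a simple staggered sheaf that is not pure.
\end{prop}
\begin{proof}
Let $m$ be a resonance at $C'\subset\partial C$. For the second assertion we may assume $2m>\Delta\alt$, replacing $r$ by $\bar r$ if necessary. Choose $t_C$ and $t_{C'}$ with $t_{C'}-t_C=m$. Any other orbit $C''\subset\partial C$ is not open, so its conormal bundle is nonzero, and $\Gamma_{C''}\ne0$ by (c). We can thus arrange that $t_{C''}-t_C<r(C'')-r(C)$. On the remaining orbits, take $t=0$.

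Put $k_0=r(C)-t_C$ and $\cF=\cO_{\overline C}\otimes\chi[-k_0]$. Then $\cF$ lies in $\ru\cD^{\le0}$, satisfies condition (1) of Lemma~\ref{lem:strict}, and restricts to a simple staggered sheaf on $U_C$. Let $\cS$ be a simple quotient of $\ru h^0(\cF)$. By that lemma, $\cS$ is not supported on $\partial C$, so $\cF\to\cS$ is an isomorphism on $U_C$. The kernel of $\cO_{\overline C}\otimes\chi\to h^{k_0}(\cS)$ is then supported on $\partial C$, and it vanishes because $\overline C$ is reduced. By Lemma~\ref{lem:top}, $s^{k_0}_{C'}(\cS)\ge t_C+m$. At $(C',k_0)$, the second number in~\eqref{eqn:excess} therefore exceeds $u$, and the first exceeds $w$ if $2m>\Delta\alt$. These were the only possible degrees of $\cS$.
\end{proof}

\subsection{The example of Achar and Treumann}

An individual $s$-structure may satisfy the conclusions even though $r$ has resonances. This happens in~\cite[\S12]{at:pd}, which is the setting of Proposition~\ref{prop:counter} without the extra factor $\Gm$. Let $\lambda$ be a character of $\Gm^T$, extended by zero to $\Gm^3$, and let $v=\sum\lambda_i$. The object $\cO_{\overline C_T}\otimes\lambda[v-|T|]$ has step $v$ on every orbit $C_{T'}$ of its support. Its dual has the same form, with $\lambda$ replaced by $\sum_{i\in T}e_i-\lambda$. On $C_{T'}$, the left-hand sides of~\eqref{eqn:stag} and~\eqref{eqn:skew} are $|T|-|T'|$ and $2v-|T|$. So these objects are simple, by Lemma~\ref{lem:strict}, and skew-pure. By (F3) there are no other simple objects. Hence the conclusions of Theorems~\ref{thm:skew} and~\ref{thm:decomp} hold in that example.

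\end{document}
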